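\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[TCMC, infinite strings, and non-domestic algebras]{Telescope conjecture, infinite strings, and non-domestic algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G60 (primary), 16E30, 18G65 (secondary)}
\keywords{Telescope conjecture, cotorsion pair, special biserial algebra, polynomial growth}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\ModL}{{\mathrm{Mod}\,\Lambda}}
\newcommand{\modL}{{\mathrm{mod}\,\Lambda}}
\newcommand{\stModL}{\underline{\mathrm{Mod}}\,\Lambda}
\newcommand{\stmod}{\underline{\mathrm{mod}}\,}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
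\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Add}{Add}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fR}{\mathfrak{R}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{expl}[thm]{Example}

\begin{document}
\begin{abstract}
We prove the telescope conjecture for module categories for all special biserial algebras and for all standard selfinjective algebras of polynomial growth. For both classes, \v S\v tov\'\i\v cek proved it in the domestic case, where the transfinite radical vanishes. It follows that the telescope conjecture holds for the stable module category of every Brauer graph algebra. On the way, we show that every idempotent ideal in the category of finitely generated modules over a special biserial algebra is generated by identity maps and graph maps.
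\end{abstract}
\maketitle

\section*{Introduction}

The purpose of this paper is to prove the telescope conjecture for classes of algebras whose module categories contain non-zero idempotent ideals inside the radical.

For a compactly generated triangulated category, the conjecture predicts that each smashing subcategory is generated by compact objects. Keller~\cite{Kel} showed that this can fail, and even a smooth and proper counterexample has been announced~\cite{Fr}. Positive answers are known, among other cases, for derived categories of hereditary rings~\cite{KSt} and of path algebras over commutative artinian rings~\cite{HS}, for tensor ideals in stable module categories of finite groups~\cite{BIK}, and for singularity categories of local complete intersections~\cite{Ste}.

Krause and Solberg~\cite{KrS} restated the case of stable categories of selfinjective artin algebras in terms of cotorsion pairs. This led to the telescope conjecture for module categories (TCMC), which we recall in Section~\ref{sec:prelim}. It holds for cotorsion pairs with a bound on the projective dimension on the left or on the injective dimension on the right~\cite{BS,AST}, and its countable version holds without restriction~\cite{SS}. The work closest to ours is that of \v S\v tov\'\i\v cek~\cite{St}. He reduced TCMC to a question about an idempotent ideal of $\modL$, and settled it when the transfinite radical $\rad^*_\Lambda$ is zero. By~\cite{Sch} and~\cite{KeS}, this covers the domestic special biserial algebras and the domestic standard selfinjective algebras. It covers no other special biserial algebra, since the non-domestic ones have $\rad^*_\Lambda\ne0$ by~\cite{Sch}.

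We remove the domesticity assumption in the first case and relax it to polynomial growth in the second. Namely, we prove TCMC for:
\begin{enumerate}
\item all special biserial algebras over an arbitrary field (Theorem~\ref{thm:sb});
\item all standard selfinjective algebras of polynomial growth over an algebraically closed field (Theorem~\ref{thm:pg}).
\end{enumerate}
This settles the telescope conjecture for the stable categories of the selfinjective algebras in these classes (Theorem~\ref{thm:triang}). A preparatory step also improves the general criterion of~\cite{St}: it suffices that the category of $n$-th syzygies has zero transfinite radical for some $n$ (Theorem~\ref{thm:syz}).

Our approach is to use the transfinite radical rather than exclude it. As observed by Prest~\cite{P}, a morphism in it has factorizations indexed by rational numbers, so it factors through uncountably many limit modules. In the special biserial case we can take these to be infinite string modules. A pigeonhole argument then produces two such modules which differ in only finitely many places. Comparing them gives the finitely generated module that the conjecture asks for. In case (2), the role of infinite strings is taken by irrational slopes.

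One would like to know whether TCMC holds for all tame algebras; we do not decide this. We do show in Example~\ref{expl:nonher} that Theorem~\ref{thm:sb} fails for non-hereditary cotorsion pairs, already over an algebra of dimension five.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $\Lambda$ is an artin algebra, $\ModL$ is the category of right $\Lambda$-modules, $\modL$ is its subcategory of finitely generated modules, and $\Omega$ denotes the syzygy. A \emph{cotorsion pair} $(\A,\B)$ consists of two classes of modules, each of which is the full $\Ext^1$-orthogonal of the other, with $\Ext^1_\Lambda(\A,\B)=0$. It is \emph{hereditary} if $\Ext^i_\Lambda(\A,\B)=0$ for all $i\ge1$. It is of \emph{finite type} if $\B=\Ker\Ext^1_\Lambda(\A_0,-)$, where $\A_0=\A\cap\modL$. We use the conjecture in the form treated in \cite[Theorem 16]{St}.

\begin{conj}[TCMC for $\Lambda$]
If $(\A,\B)$ is a hereditary cotorsion pair in $\ModL$ and $\B$ is closed under unions of well ordered chains, then $(\A,\B)$ is of finite type.
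\end{conj}

Until Section~\ref{sec:triang}, $(\A,\B)$ denotes a cotorsion pair satisfying these hypotheses. Let $\fI$ be the ideal of morphisms in $\modL$ which factor through a module from $\A$, and let $\fJ\subseteq\fI$ consist of those which factor through a module from $\A_0$. Thus $\fJ$ is generated by the identity maps in $\fI$. Both ideals contain all maps factoring through projectives, and both are preserved by $\Omega$. Our starting point is the following result, which rests on~\cite{SS}.

\begin{prop} \label{prop:known} \cite[Propositions 11 and 15, Lemma 14]{St}
The ideal $\fI$ is idempotent, and $\B=\{M\mid\Ext^1_\Lambda(f,M)=0\text{ for all }f\in\fI\}$. The pair $(\A,\B)$ is of finite type if and only if $\fI=\fJ$.
\end{prop}

For a Krull-Schmidt category $\C$, the \emph{transfinite radical} $\rad^*_\C$ is the largest idempotent ideal contained in the radical $\rad_\C$. It lies in $\rad^\omega_\C=\bigcap_m\rad^m_\C$. If $\C=\modL$, we use the subscript $\Lambda$. We need a variant of \cite[Theorem 8]{St}.

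\begin{lem} \label{lem:split}
Let $\fK$ be an idempotent ideal of $\modL$ and let $\fK_0$ be generated by the identity maps in $\fK$. Then $\fK=\fK_0+\fR$ for an idempotent ideal $\fR\subseteq\rad_\Lambda$.
\end{lem}

\begin{proof}
Consider the ideals $\fR\subseteq\rad_\Lambda$ with $\fK=\fK_0+\fR$. One of them is $\fK\cap\rad_\Lambda$. They are closed under intersections of chains, since $\Hom$-spaces have finite length over the centre. So there is a minimal one, $\fR$. As $\fK=\fK^2=\fK_0+\fR^2$, we have $\fR=\fR^2$.
\end{proof}

The class $\A$ need not contain the direct limits that we will construct, so we enlarge it. Let $(-)^\vee$ be the Matlis dual over the centre of $\Lambda$. For $m\ge0$ put
\[
\F_m=\{M\in\ModL\mid\Tor_i^\Lambda(M,B^\vee)=0\text{ for all }i>m\text{ and }B\in\B\}.
\]

\begin{lem} \label{lem:F}
\begin{enumerate}
\item $\F_m$ contains the projectives and is closed under direct summands, extensions and kernels of epimorphisms. The cokernel of a monomorphism between modules from $\F_m$ lies in $\F_{m+1}$.
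\item $M\in\F_m$ if and only if $\Omega^mM\in\F_0$. Moreover, $\F_0\cap\modL=\A_0$.
\item The direct limit of a sequence $X_1\to X_2\to\cdots$ of maps from $\fI$ lies in $\F_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) and the first claim of (2) follow from the long exact sequence for $\Tor$. For the rest, use the natural isomorphism $\Tor_i^\Lambda(X,B^\vee)\cong\Ext^i_\Lambda(X,B)^\vee$ for $X\in\modL$ and the fact that $\Tor$ commutes with direct limits.
\end{proof}

\section{Passing to syzygies}
\label{sec:syz}

In this section we show that the equality $\fI=\fJ$ may be tested after taking syzygies. The argument adapts the descending induction which Bazzoni and \v S\v tov\'\i\v cek~\cite{BS} used for tilting classes.

A module is \emph{$\A_0$-filtered} if it is the union of a continuous well ordered chain of submodules which starts at zero and has consecutive factors in $\A_0$. Such modules lie in $\A$. Their direct summands form the left hand class of the cotorsion pair $(\A',\B')$ with $\B'=\Ker\Ext^1_\Lambda(\A_0,-)$, see \cite[Chapter 3]{GT}. By the Hill lemma \cite[Theorem 6]{ST}, each finite subset of an $\A_0$-filtered module $F$ lies in a submodule $U\in\A_0$ such that $F/U$ is $\A_0$-filtered. We call such $U$ a \emph{Hill submodule}.

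\begin{prop} \label{prop:descent}
If $\Omega^n\fI\subseteq\fJ$ for some $n\ge0$, then $(\A,\B)$ is of finite type.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:known}, it suffices to assume $n\ge1$ and prove $\Omega^{n-1}\fI\subseteq\fJ$. For $f\in\fI$ and $B'\in\B'$ we have
\[ \Ext^1_\Lambda(f,\Omega^{-n}B')\cong\Ext^1_\Lambda(\Omega^nf,B')=0. \]
Hence $\Omega^{-n}\B'\subseteq\B$, and dimension shifting gives $\Omega^n\A\subseteq\A'$.

Let $A\in\A$ and $M=\Omega^{n-1}A$. Choose an exact sequence $0\to K\to P\to M\to0$ with $P$ free. Then $K$ is a summand of an $\A_0$-filtered module $F$, so $K\oplus F^{(\omega)}\cong F^{(\omega)}$ by Eilenberg's trick. Adding $F^{(\omega)}$ to $K$ and $P$, we get $M\cong F_0/F_1$ with $F_0$ and $F_1$ both $\A_0$-filtered. Thus $M$ is the direct limit of the modules $U_0/U_1$, where $U_i$ is a Hill submodule of $F_i$ and $U_1\subseteq U_0$.

Let $B\in\B$. Any map $U_1\to B$ extends to $F_1$ because $F_1/U_1\in\A$, and then to $F_0$ because $M\in\A$. In particular, it extends to $U_0$. Since $\Ext^1_\Lambda(U_0,B)=0$, we get $U_0/U_1\in\A_0$. Consequently, every map from a finitely generated module to $M$ factors through $\A_0$. Finally, if $f\in\fI$ factors through $A$, then $\Omega^{n-1}f$ factors through $M$ modulo projectives, so it lies in $\fJ$.
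\end{proof}

\begin{thm} \label{thm:syz}
Let $\C_n\subseteq\modL$ be the full subcategory of direct summands of the modules $\Omega^nX\oplus P$, with $X\in\modL$ and $P$ finitely generated projective. If $\rad^*_{\C_n}=0$ for some $n\ge0$, then TCMC holds for $\Lambda$.
\end{thm}

\begin{proof}
The ideal of $\C_n$ generated by $1_\Lambda$ and $\Omega^n\fI$ is idempotent and contained in $\fI$. Since $\rad^*_{\C_n}=0$, it is generated by identity maps \cite[Corollary 10]{St}. So it lies in $\fJ$ and Proposition~\ref{prop:descent} applies.
\end{proof}

The case $n=0$ is \cite[Theorem 16]{St}. The hypothesis also holds whenever some $\C_n$ has only finitely many indecomposables, regardless of the representation type of $\Lambda$.

\section{Idempotent ideals and graph maps}
\label{sec:idemp}

In Sections~\ref{sec:idemp}--\ref{sec:sb}, $k$ is a field and $\Lambda=kQ/I$ is \emph{special biserial}. That is, $Q$ is finite, $I$ is admissible, at most two arrows start and at most two end at each vertex, and for each arrow $\alpha$ there is at most one arrow $\beta$ with $\alpha\beta\notin I$ and at most one arrow $\gamma$ with $\gamma\alpha\notin I$. Paths are written from left to right. We first recall standard facts from~\cite{WW,BR}.

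We call a vertex $v$ \emph{binomial} if the projective module $P_v$ is injective and not uniserial. Exactly two maximal non-zero paths then start at $v$; we call them its \emph{arms}. They are proportional in $\Lambda$, end at the same vertex $\nu v$, have different first arrows and different last arrows, and are annihilated by all arrows on both sides. The factor $\bar\Lambda$ of $\Lambda$ by all arms is a string algebra. Apart from the $P_v$ with $v$ binomial, the indecomposables in $\modL$ are the string and band modules over $\bar\Lambda$.

A \emph{letter} is an arrow (a \emph{direct} letter) or the formal inverse of one. A \emph{word} is a finite, one-sided infinite or two-sided infinite walk in $Q$ which contains no $\ell\ell^{-1}$, no path vanishing in $\bar\Lambda$, and no inverse of such a path. The string module $M(w)$ has one basis vector for each position of $w$, that is, for each passage through a vertex. Arrows act along the letters of $w$.

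The letters starting at a vertex can be divided into two \emph{sides}, each with at most one direct and one inverse letter, so that $C$ and $D$ start on different sides whenever $C^{-1}D$ is a word. A \emph{pointed word} is a word with a chosen position, taken up to inversion. So it is a pair $(C,D)$, with one entry for each side, which stands for $C^{-1}D$. The words starting on a given side are totally ordered by comparing them at the first place where they differ, according to the rule
\[ \text{direct letter}\;<\;\text{end of the word}\;<\;\text{inverse letter}. \]
Pointed words at the same vertex are ordered componentwise.

For $x\le y$, the \emph{graph map} $g_{yx}\colon M(x)\to M(y)$ identifies the basis vectors of the maximal common subword around the chosen positions, and kills all other basis vectors. A graph map is determined by the place of any one non-zero entry of its matrix. We have $g_{zy}g_{yx}=g_{zx}$, so a composition of graph maps is a graph map or zero. For finite words, the graph maps form a basis of the $\Hom$-space~\cite{CB}.

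A sequence of pointed words \emph{converges} to $w$ if, for each $m$, its terms eventually agree with $w$ up to distance $m$ from the chosen position. Monotone sequences converge. The relation $x\le y$ holds if and only if it holds for all these truncations.

\begin{lem} \label{lem:strings}
Every map in $\rad^\omega_\Lambda$ factors through a finite direct sum of finite dimensional string modules.
\end{lem}

\begin{proof}
We calculate modulo the ideal of maps with such a factorization. For $v$ binomial, radical maps to or from $P_v$ vanish, as $\rad P_v$ and $P_v/\soc P_v$ are string modules. The band modules for a given band are the images of the indecomposable finite length $k[t,t^{-1}]$-modules under a functor. By~\cite{Kr}, a map between band modules is a sum of maps belonging to finite common subwords, which factor through string modules, and, if the bands agree, of a map induced by this functor. (One splits the matrix of the map along its diagonals; this works over any field.) The claim follows because $\rad^\omega=0$ for finite length $k[t,t^{-1}]$-modules.
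\end{proof}

Fix an idempotent ideal $\fR\subseteq\rad_\Lambda$. For finite pointed words, write $x\ll y$ if $x\le y$ and $g_{yx}$ has a non-zero coefficient in some element of $\fR$. Equivalently, some map in $\fR(M(x),M(y))$ has a non-zero matrix entry at the chosen positions. Composing with graph maps shows that $x'\le x\ll y\le y'$ implies $x'\ll y'$. Also, $x\ll y$ implies $x\ne y$, since the endomorphism ring of $M(x)$ is local and the identity is its only invertible graph map.

The next lemma is a form of Prest's factorizable systems~\cite{P}.

\begin{lem} \label{lem:dense}
Let $\W$ be a set of finite words such that each map in $\fR$ factors through a finite direct sum of modules $M(u)$, $u\in\W$. Let $x\ll y$.
\begin{enumerate}
\item There are finite pointed words $x_q$, $q\in\Q\cap[0,1]$, such that $x_0=x$, $x_1=y$, $x_p\ll x_q$ for $p<q$, and the underlying word of $x_q$ is in $\W$ for $0<q<1$.
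\item For irrational $r\in(0,1)$ let $w_r=\lim_{q\nearrow r}x_q$. Then $w_r$ is infinite, $x_p\le w_r\le x_q$ for $p<r<q$, and $w_r<w_s$ for $r<s$. Moreover, $M(w_r)$ is the direct limit of the $M(x_q)$, $q<r$, along the graph maps.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $f\in\fR$ witness $x\ll y$. As $\fR=\fR^3$, we can write $f=f'f''$ with $f',f''\in\fR$, where the middle object is a sum of modules $M(u)$, $u\in\W$. The formula for the product of matrices gives a position $z$ in one of these words with $x\ll z\ll y$. Now enumerate the rationals and interpolate repeatedly.

(2) Finite pointed words are isolated and the $x_q$ are distinct, so $w_r$ is infinite. The inequalities follow from (1). For fixed $p<r$ and $q$ close to $r$, the common part of $x_p$ and $x_q$ is the common part of $x_p$ and $w_r$. These parts exhaust $w_r$, which gives the last claim.
\end{proof}

By Lemma~\ref{lem:strings}, we may always take all finite words for $\W$. We can now describe $\fR$.

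\begin{thm} \label{thm:graph}
Let $\Lambda$ be special biserial and let $\fR\subseteq\rad_\Lambda$ be an idempotent ideal. Then $\fR$ contains the graph maps $g_{yx}$ with $x\ll y$ and is generated by them. Hence every idempotent ideal of $\modL$ is generated by identity maps and graph maps between string modules.
\end{thm}

\begin{proof}
Since $\fR=\fR^3$, Lemma~\ref{lem:strings} shows that $\fR$ is generated by its maps between string modules. In view of this and Lemma~\ref{lem:split}, we only have to prove $g_{yx}\in\fR$ for $x\ll y$. Suppose not, and put $X=M(x)$, $Y=M(y)$. There is a linear form $\lambda$ on $\Hom_\Lambda(X,Y)$ which kills $\fR(X,Y)$ but not $g_{yx}$.

There are only countably many periodic pointed words, so we can choose $r$ in Lemma~\ref{lem:dense} such that $w=w_r$ is not a periodic two-sided word. Write $w[i]$ for $w$ pointed at the position $i$. No word is preserved by a non-trivial reflection, so the $w[i]$ are pairwise distinct. Thus, if a graph map $u\ne1$ from $M(w)$ to itself sends the position $i$ to $j$, then $w[i]<w[j]$.

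Let $b=g_{yw}$. It kills almost all basis vectors, so only finitely many graph maps $a\colon X\to M(w)$ satisfy $\lambda(ba)\ne0$. One of them is $g_{wx}$. By the previous paragraph, an equality $a=u_m\cdots u_1a$ with $m\ge1$ and graph maps $u_i\ne1$ is impossible. Hence we can choose $a$ so that
\begin{equation} \label{eq:max}
\lambda(ba)\ne0,\qquad\lambda(bua)=0\quad\text{for all graph maps }u\ne1.
\end{equation}

Let $N$ be the finite set of positions of $w$ which are in the image of $a$ or are not killed by $b$. Take rationals $p<q<r$ close to $r$. Then $x_p$ and $x_q$ agree with $w$ on a large neighbourhood of $N$, so $a$ and $b$ may be read as graph maps $a'\colon X\to M(x_p)$ and $b'\colon M(x_q)\to Y$. We may also assume that $x_p[i]\le x_q[j]$ implies $w[i]\le w[j]$ for $i,j\in N$, since a failure of the latter inequality is visible at a finite distance.

Choose $f\in\fR(M(x_p),M(x_q))$ in which $g=g_{x_qx_p}$ has coefficient $1$. We have $b'ga'=ba$. Let $h\ne g$ be a graph map $M(x_p)\to M(x_q)$ with $b'ha'\ne0$. Then $h$ sends some $i$ in the image of $a$ to some $j$ not killed by $b$, and $i\ne j$ because $h\ne g$. So there is a graph map $u\ne1$ on $M(w)$ sending $i$ to $j$. The graph maps $b'ha'$ and $bua$ share a non-zero entry, hence coincide. Now \eqref{eq:max} gives $\lambda(b'fa')=\lambda(ba)\ne0$, although $b'fa'\in\fR$. This is a contradiction.
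\end{proof}

\section{Stable words}
\label{sec:stable}

We next single out the words which survive in all syzygies. In this section, a \emph{path} is always non-trivial and non-zero in $\bar\Lambda$ unless stated otherwise. If a path $a$ from $v$ to $v'$ starts at a binomial vertex, there is a unique path $\sigma a$ such that $a\cdot\sigma a$ is an arm. It leads from $v'$ to $\nu v$. An arm is determined by its last arrow, so $\sigma$ is an injective partial map on a finite set.

\begin{defn}
A path $a$ is \emph{stable} if $\sigma^ia$ is defined for all $i\ge0$. A \emph{segment} of a word is a maximal subword which is a path or the inverse of a path. A word is \emph{stable} if all its segments are stable paths or their inverses. A \emph{ray} is a stable word which is infinite to the right only.
\end{defn}

Let $V$ be the set of vertices $v$ such that $v,\nu v,\nu^2v,\dots$ are all binomial. A path is stable if and only if both its ends lie in $V$. So stability of words is preserved by cutting at vertices from $V$, and by concatenation whenever the result is a word. The map $\sigma$ permutes the stable paths. We fix $n\ge1$ such that $a$ is stable whenever $\sigma^na$ is defined.

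For a stable word $w$, define $\theta w$ by replacing each segment $a$ by $(\sigma a)^{-1}$ and each segment $a^{-1}$ by $\sigma a$. This is again a stable word. Indeed, if $a,b$ have the same source and different first arrows, then $\sigma a,\sigma b$ have the same target and different last arrows; if $a,b$ have the same target and different last arrows, then $\sigma a,\sigma b$ have different first arrows. The operation $\theta$ has finite order.

\begin{lem} \label{lem:syz}
\begin{enumerate}
\item If $w$ is a two-sided stable word, then $\Omega M(w)\cong M(\theta w)$.
\item If $u$ is a finite word, then $\Omega^nM(u)$ is a direct sum of modules $M(u')$, where all segments of $u'$ except possibly the first $n$ and the last $n$ are stable.
\item If $R\le R'$ are rays with the same first letter, then so are $\theta R\le\theta R'$.
\end{enumerate}
\end{lem}

\begin{proof}
Write a word $u$ as a product of words $a_i^{-1}b_i$, where $a_i,b_i$ are paths starting at a vertex $v_i$ (the first $a_i$ and the last $b_i$ may be trivial). The projective cover of $M(u)$ is $\bigoplus P_{v_i}$. A basis of its kernel consists of the elements $b_i-a_{i+1}$ and of the non-zero paths in each $P_{v_i}$ which are not initial parts of $a_i$ or $b_i$, with the two arms counted as one. From $b_i-a_{i+1}$ the arrows lead down two chains of basis elements: the prolongations of $b_i$ in $P_{v_i}$ and those of $a_{i+1}$ in $P_{v_{i+1}}$. The two chains inside $P_{v_i}$ meet in the socle if $v_i$ is binomial, and are disjoint otherwise.

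After rescaling the basis, this is a direct sum of string modules, and (1) follows. For finite $u$, the segments of each summand other than the first and the last arise from consecutive segments of $u$ by the rule defining $\theta$. Iterating $n$ times gives (2).

For (3), note that the first letter of $\theta R$ depends only on the first letter of $R$. If $R\ne R'$, their first two differing segments start with the same letter. If these segments are direct, the smaller ray has the longer one; if they are inverse, it has the shorter one. Now $\theta$ interchanges direct and inverse segments. It also interchanges the longer and the shorter, since $\sigma a=b\cdot\sigma(ab)$, and since $\sigma(ba)$ is a proper initial part of $\sigma a$.
\end{proof}

We will use two kinds of exact sequences; the first is the familiar extension given by an overlap of strings. A \emph{left word} is a non-trivial word which is finite or infinite to the left only.

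\begin{lem} \label{lem:seq}
\begin{enumerate}
\item Let $(C,D)\le(C',D')$ be pointed words such that $(C,D')$ and $(C',D)$ are words as well. Then there is an exact sequence
\[ 0\to M(C,D)\to M(C,D')\oplus M(C',D)\to M(C',D')\to0. \]
\item Let $U$ be a left word and $R,S$ be rays such that $UR$ and $US$ are words, $R$ starts with an inverse letter and $S$ with a direct one. Then $(\theta R)^{-1}S$ is a stable word and there is an exact sequence, with $P$ projective,
\[ 0\to M\big((\theta R)^{-1}S\big)\to M(US)\oplus P\to M(UR)\to0. \]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Use the four graph maps, one of them with a minus sign. As a complex of vector spaces, the sequence is the sum of three parts, belonging to the two sides and to the chosen position. Up to signs and order of summands, each part has the form $E\to E\oplus E'\to E'$ with maps $(1,h)$ and $(h,-1)$. So it is exact.

(2) Let $d^{-1}$ be the first segment of $R$, let $\delta$ be the last arrow of $d$, and let $\beta$ be the first letter of $S$. If $U$ ends with an arrow $\alpha$, then $\alpha\beta\ne0$ and $\alpha\ne\delta$. If $U$ ends with $\alpha^{-1}$, then $\delta\alpha\ne0$ and $\alpha\ne\beta$. In both cases $\delta\beta=0$. Hence $\sigma d$ does not start with $\beta$, and $(\theta R)^{-1}S$ is a stable word.

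Write $R=a_1^{-1}b_1a_2^{-1}b_2\cdots$ as in the previous proof, so that $a_1=d$, and let $P=\bigoplus P_{v_i}$. Map the generators of $P$ to the corresponding basis vectors of $M(UR)$, and map $M(US)$ to $M(UR)$ by the graph map which is the identity on $U$. Together these maps are surjective. Let $e\in M(US)$ be the basis vector between $U$ and $S$. A basis of the kernel consists of:
\begin{itemize}
\item the basis vectors of $M(US)$ to the right of $e$;
\item the elements $(ep,-dp)$, where $p$ is a possibly trivial initial part of $\sigma d$;
\item the elements $b_i-a_{i+1}$ of $P$ and the chains below them, as in the previous proof, with the socle of each $P_{v_i}$ counted only once.
\end{itemize}
We have $(e,-d)\beta=(e\beta,0)$. Also $e\cdot\sigma d=0$, since otherwise $UR$ would contain the inverse of an arm. So, after rescaling, this is the standard basis of $M((\theta R)^{-1}S)$.
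\end{proof}

Suppose more generally that $D\ne D'$ are rays such that $UD$ and $UD'$ are words for some left word $U$. Removing their maximal common initial part leaves a word $R$ starting with an inverse letter and a word $S$ starting with a direct one. The cut is at the beginning of a segment of $D$ or of $D'$, hence at a vertex from $V$. So $R$ and $S$ are rays, and we put
\[ \Delta(D,D')=\Delta(D',D)=(\theta R)^{-1}S. \]
The point of this definition is that $\Delta(D,D')$ does not depend on $U$.

\section{Telescope conjecture for special biserial algebras}
\label{sec:sb}

We return to the cotorsion pair $(\A,\B)$. Call a word $w$ \emph{good} if $M(w)\in\F_m$ for some $m$. For a left word $U$, let $E(U)$ be the set of rays $D$ such that $UD$ is a good word.

\begin{lem} \label{lem:2of3}
Let $U$ be a left word and $D\ne D'$ be rays such that $UD$ and $UD'$ are words.
\begin{enumerate}
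\item If two of $UD$, $UD'$, $\Delta(D,D')$ are good, so is the third.
\item If $\Delta(D,D')$ is good and $M(UD)\in\F_m$, then $M(UD')\in\F_{m+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
The module $M(\Delta(D,D'))$ is $\Omega$-periodic by Lemma~\ref{lem:syz}(1). So it lies in $\F_0$ as soon as it lies in some $\F_m$. Both claims now follow from Lemmas~\ref{lem:seq}(2) and~\ref{lem:F}.
\end{proof}

We say that $U$ is \emph{forked} if $E(U)$ contains both a ray starting with an inverse letter and a ray starting with a direct letter. The following lemma shows that forked words give only finitely many different sets $E(U)$.

\begin{lem} \label{lem:exchange}
If $U$ and $U'$ are forked and have the same last segment, then $E(U)=E(U')$.
\end{lem}

\begin{proof}
The same rays can be appended to $U$ and to $U'$. Choose $R,S\in E(U)$ and arbitrary $R',S'\in E(U')$, where $R,R'$ start with an inverse letter and $S,S'$ with a direct one. Then $\Delta(R,S)$ and $\Delta(R',S')$ are good. In each of the pairs
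\[ (U^{-1},U'^{-1}),\qquad(R,R'),\qquad(S,S') \]
the two words have the same first letter, so they are comparable. Hence two of the pairs are ordered in the same way, both by $\le$ or both by $\ge$. We claim that $UR'$ is good.
\begin{itemize}
\item If these are the first two pairs, apply Lemma~\ref{lem:seq}(1) to $UR$ and $U'R'$.
\item If they are the first and the third, the same lemma shows that $US'$ is good. As $\Delta(R',S')$ is good, so is $UR'$.
\item If they are the last two, Lemma~\ref{lem:syz}(3) allows us to apply Lemma~\ref{lem:seq}(1) to $(\theta R)^{-1}S$ and $(\theta R')^{-1}S'$. Thus $\Delta(R',S)$ is good. As $US$ is good, so is $UR'$.
\end{itemize}
Since $UR'$ and $\Delta(R',S')$ are good, so is $US'$. This proves $E(U')\subseteq E(U)$, and the other inclusion follows by symmetry.
\end{proof}

\begin{lem} \label{lem:pigeon}
If $E(U)$ is uncountable, it contains two distinct rays whose $i$-th letters agree for all large $i$.
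\end{lem}

\begin{proof}
Call a finite word $u$ \emph{big} if uncountably many rays in $E(U)$ start with $u$. Call it a \emph{fork} if it has two big extensions by one letter. Every big word $u$ extends to a fork. Otherwise, all but at most one of the rays in $E(U)$ starting with $u$ would start with one of the countably many words that are not big. A fork $u$ ends at a vertex from $V$, so $E(Uu)=\{D\mid uD\in E(U)\}$ and $Uu$ is forked. We call the last segment of $Uu$ the \emph{type} of $u$. There are finitely many types.

Choose a big word for which the set of types of the forks extending it is minimal, and a fork $u$ extending that word. By minimality, both one-letter extensions of $u$ extend to forks $uv_1$ and $uv_2$ of the same type as $u$. Lemma~\ref{lem:exchange} gives $E(Uu)=E(Uuv_i)$, so $D\in E(Uu)$ implies $v_iD\in E(Uu)$. For any such $D$, the rays $uv_1v_2D$ and $uv_2v_1D$ have the required property.
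\end{proof}

We are ready for the main result.

\begin{thm} \label{thm:sb}
Let $\Lambda$ be a special biserial algebra over a field. If $(\A,\B)$ is a hereditary cotorsion pair in $\ModL$ and $\B$ is closed under unions of well ordered chains, then $(\A,\B)$ is of finite type.
\end{thm}

\begin{proof}
\emph{Step 1: reduction to graph maps.}
By Lemma~\ref{lem:split}, $\fI=\fJ+\fR_1$ with $\fR_1\subseteq\rad_\Lambda$ idempotent. Let $n$ be as in Section~\ref{sec:stable}, and let $\fK\subseteq\fI$ be the ideal generated by $1_\Lambda$ and $\Omega^n\fR_1$. It is idempotent, so $\fK=\fK_0+\fR$ with $\fK_0\subseteq\fJ$ and $\fR\subseteq\rad_\Lambda$ idempotent. Let $\ll$ be the relation attached to $\fR$. We will prove:
\begin{equation} \label{eq:goal}
\text{if }x\ll y,\text{ then }g_{yx}\text{ factors through a module from }\F_2\cap\modL.
\end{equation}
By Theorem~\ref{thm:graph} and Lemma~\ref{lem:F}(2), this gives $\Omega^2\fR\subseteq\fJ$. Hence $\Omega^{n+2}\fI\subseteq\fJ$, and Proposition~\ref{prop:descent} finishes the proof.

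\emph{Step 2: uncountably many good words.}
Let $\W$ be the set of finite words whose segments, except possibly the first $n$ and the last $n$, are stable. By Lemmas~\ref{lem:strings} and~\ref{lem:syz}(2), each map in $\fK$ factors through a sum of a projective module $P$ and modules $M(u)$, $u\in\W$. For maps in $\fR=\fR^2$ we may replace $P$ by $\rad P$, which is a sum of string modules with at most two segments. So Lemma~\ref{lem:dense} applies to $\W$.

Given $x\ll y$, we obtain infinite pointed words $w_r$ with $x\le w_r\le y$. All their segments are stable, except at most $n$ next to a finite end. The graph maps between the $M(x_q)$ lie in $\fR\subseteq\fI$ by Theorem~\ref{thm:graph}. Thus $M(w_r)\in\F_0$ by Lemma~\ref{lem:F}(3).

Let $m$ exceed the lengths of $x$ and $y$. As there are only countably many finite words, we find an uncountable set $T$ of irrationals and a finite pointed word $c$ such that, after inversion if necessary,
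\[ w_r=L_r^{-1}cR_r\qquad(r\in T), \]
with the following properties. The $R_r$ are rays. The $L_r$ are either all rays or all trivial. The word $c$ has both direct and inverse letters, and contains the part of $w_r$ within distance $m$ from the chosen position.

The $R_r$ are pairwise distinct, because a finite word $x_q$ lies between any two of the $w_r$. The same holds for the $L_r$ if they are rays. All the words $L_r^{-1}cR_s$ with $r,s\in T$ are good by Lemma~\ref{lem:seq}(1).

\emph{Step 3: two words which almost agree.}
Fix $r\in T$. By Lemma~\ref{lem:pigeon}, $E(L_r^{-1}c)$ contains rays $R'\ne R''$ which agree from some letter on. If the $L_s$ are rays, we get in the same way $L'\ne L''$ in $E(R_r^{-1}c^{-1})$. Otherwise let $L'$ and $L''$ be trivial. Put
\[ z'=L'^{-1}cR',\qquad z''=L''^{-1}cR''. \]
By Lemma~\ref{lem:2of3}(1), either $R'=R_r$ or $\Delta(R_r,R')$ is good, and similarly for $R''$, $L'$ and $L''$. Applying Lemma~\ref{lem:2of3}(2) once on each side of $w_r$, we get $M(z'),M(z'')\in\F_2$.

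Point $z'$ and $z''$ just after the last letter in which $R'$ and $R''$ differ. Their right halves are then equal, and their left halves start with different letters on the same side. So, after interchanging $R'$ and $R''$ if necessary, there is a graph map $M(z')\to M(z'')$ which is the identity on the common right tail and kills all other basis vectors. If $L'\ne L''$, we label these two rays so that there is also such a map $M(z')\to M(z'')$ for the common left tail. Let $\varphi$ be the sum of these one or two graph maps. Its kernel and cokernel are finite dimensional, and it kills all basis vectors belonging to $c$.

\emph{Step 4: the factorization.}
Extend $\varphi$ to an epimorphism $M(z')\oplus P\to M(z'')$ with $P$ finitely generated projective. Its kernel $Z$ is finite dimensional and lies in $\F_2$ by Lemma~\ref{lem:F}(1). Now point $z'$ at the chosen position of $c$. By the choice of $m$ we have $x\le z'\le y$, and the image of $g_{z'x}$ is spanned by basis vectors belonging to $c$. So this image lies in $Z$. Therefore $g_{yx}=g_{yz'}g_{z'x}$ factors through $Z$, which proves \eqref{eq:goal}.
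\end{proof}

\section{Telescope conjecture for algebras of polynomial growth}
\label{sec:pg}

Now let $k$ be algebraically closed. A basic connected selfinjective algebra is \emph{standard} if it has a simply connected Galois covering. It is of \emph{polynomial growth} if it is tame and the number of one-parameter families of indecomposables of dimension $d$ is bounded by a polynomial in $d$. By Skowro\'nski~\cite{Sk}, a non-domestic algebra with these properties has the form $\Lambda=\hat\Gamma/G$. Here $\hat\Gamma$ is the repetitive algebra of a tubular algebra $\Gamma$, and $G$ is an admissible infinite cyclic group of automorphisms.

The category $\D=\stmod\hat\Gamma$ is equivalent to $D^b(\coh\XX)$ for a tubular weighted projective line $\XX$, see~\cite{HR,GL1}. For an indecomposable sheaf $E$ of slope $\mu(E)\in\Q\cup\{\infty\}$, define the \emph{phase} of $E[j]$ as
\[ \phi(E[j])=j+\tfrac12+\tfrac1\pi\arctan\mu(E)\in(j,j+1]. \]
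A real number which is not a phase will be called a \emph{cut}. All but countably many real numbers are cuts. We use the following known facts.
\begin{enumerate}
\item[(T1)] \cite{GL1,LM1} If $X,Y$ are indecomposable and $\Hom_\D(X,Y)\ne0$, then $\phi(X)\le\phi(Y)\le\phi(X)+1$. The space $\Hom_\D(X,Y)$ is naturally dual to $\Hom_\D(\tau^{-1}Y[-1],X)$, and $\tau$ preserves phases.
\item[(T2)] \cite{LM1,LM2} The objects of any given phase can be carried onto the finite length sheaves by an autoequivalence which preserves the order of phases. In particular, they form an abelian length category with $\rad^\omega=0$.
\item[(T3)] \cite{DS,NS,Sk} The push-down functor $F\colon\D\to\stmod\Lambda$ is exact and dense, and it induces isomorphisms
\[ \bigoplus_{j\in\Z}\Hom_\D(X,\gamma^jY)\cong\underline{\Hom}_\Lambda(FX,FY), \]
where $\gamma$ generates $G$. We may choose $\gamma$ so that it acts on phases by an increasing homeomorphism of $\mathbb R$ with $\gamma(t)>t$ for all $t$.
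\end{enumerate}
We refer to the $j$-th summand in (T3) as the part of \emph{degree} $j$. A map $X\to Y$ between indecomposables \emph{crosses} the cut $t$ if $\phi(X)<t<\phi(Y)$.

The next lemma is a relative of the theorem of Harland and Prest~\cite{HP} that all non-zero modules of a given irrational slope over a tubular algebra generate the same definable class. We give a direct proof of the form we need.

\begin{lem} \label{lem:cut}
Let $r_i\colon U_{i-1}\to U_i$, $i\ge1$, be maps between indecomposables of $\D$. Assume that all compositions $r_i\cdots r_1$ are non-zero and that $\phi(U_i)$ converges to a cut $t$. Then, for any $i_0$, each map crossing $t$ is a sum of maps $br_ia$ with $i\ge i_0$.
\end{lem}

\begin{proof}
The functor $\Phi=\varinjlim\Hom_\D(-,U_i)$ is cohomological, and $\Phi(U_i)\ne0$ for all $i$. By (T1), it vanishes on indecomposables with phase outside $(t-1,t)$. The objects with all phases in $(t-1,t)$ form the heart $\mathcal H$ of a t-structure, so $\Phi$ is exact on $\mathcal H$.

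We claim that $\Phi(X)\ne0$ for each indecomposable $X\in\mathcal H$. Suppose not. By (T2), we may assume $\phi(X)=0$. Then $0<t<1$, so for large $i$ the $U_i$ are vector bundles, and their slopes increase to an irrational number $\mu$. By exactness, $\Phi(S[-1])=0$ for some simple sheaf $S$. Also $\Phi(S)=0$. Hence $\Phi(U)\cong\Phi(U')$ for each exact sequence
\begin{equation} \label{eq:ext}
0\to U\to U'\to S^m\to0.
\end{equation}
If $S$ is concentrated at an ordinary point, such a sequence exists for each bundle $U$ with $U'=U(\vec c)$, the twist by the canonical element. This gives $\Phi(U_i)\cong\Phi(U_i(j\vec c))=0$ for $j\gg0$, a contradiction.

Otherwise $S$ is exceptional. Take for \eqref{eq:ext} the universal extension with $U=U_i$. Then $U'$ lies in the perpendicular category $S^\perp$. By \cite[\S9]{GL2}, $S^\perp$ is equivalent, preserving ranks, to the category of sheaves on the line obtained from $\XX$ by lowering one weight. That line is domestic, so its indecomposable sheaves have bounded rank. Hence the slopes of the indecomposables in $S^\perp$ have bounded denominators, and for large $i$ none lies in $[\mu(U_i),\mu]$. Each indecomposable summand of $U'$ has finite length or receives a non-zero map from $U_i$. So its slope exceeds $\mu$, and $\Phi(U_i)\cong\Phi(U')=0$. This contradiction proves the claim.

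Thus $\Phi$ is faithful on $\mathcal H$. Let $\phi(X)<t<\phi(Y)$, and consider a non-zero linear form on $\Hom_\D(X,Y)$. By (T1), it corresponds to a non-zero map $h\colon\tau^{-1}Y[-1]\to X$ in $\mathcal H$. As $\Phi(h)\ne0$, there are $i\ge i_0$ and $a\colon X\to U_{i-1}$ with $r_iah\ne0$. By duality, there is $b\colon U_i\to Y$ such that the form does not vanish on $br_ia$. So these maps span $\Hom_\D(X,Y)$.
\end{proof}

\begin{thm} \label{thm:pg}
TCMC holds for every standard selfinjective algebra of polynomial growth over an algebraically closed field.
\end{thm}

\begin{proof}
In the domestic case $\rad^*_\Lambda=0$ by~\cite{KeS}, and \cite[Theorem 16]{St} applies. So let $\Lambda=\hat\Gamma/G$ as above. Write $\fI=\fJ+\fR$ as in Lemma~\ref{lem:split}, and pass to the images of these ideals in $\stmod\Lambda$. Let $\fH(X,Y)$ consist of the degree zero components of the maps in $\fR(FX,FY)$. By (T3), $\fH$ is an idempotent ideal of $\D$ which contains the components of maps from $\fR$ in all degrees. It lies in the radical, since a map between indecomposables with an invertible component is invertible. By (T1) and (T2), non-zero maps in $\fH$ between indecomposables strictly increase the phase. It suffices to prove $Fc\in\fJ$ for each such map $c\colon U_0\to U_0'$.

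Starting with $c_0=c$, we construct maps in $\fH$ between indecomposables
\[ U_0\xrightarrow{r_1}U_1\to\cdots\xrightarrow{r_i}U_i\xrightarrow{c_i}U_i' \]
with non-zero composition. Since $\fH=\fH^4$, there is a chain $U_i\to V_1\to V_2\to V_3\to U_i'$ of such maps whose composition with $r_i\cdots r_1$ is non-zero. Take for $c_{i+1}$ either $V_1\to V_2$ or $V_3\to U_i'$, and for $r_{i+1}$ the part of the chain preceding it. The two choices give disjoint closed subintervals of $[\phi(U_i),\phi(U_i')]$. So $\lim\phi(U_i)$ takes uncountably many values as the choices vary. In particular, we obtain two cuts $t<t'$ which are crossed by $c$ and lie in the same interval $(j,j+1)$, $j\in\Z$.

We claim that $Ff\in\fR$ for each map $f\colon X\to Y$ crossing $t$. Consider the sequence $(r_i)$ for $t$. For large $i$ we have $\gamma^{-1}(t)<\phi(U_{i-1})$, so there are no maps $FU_{i-1}\to FU_i$ of negative degree. Thus $Fr_i$ is congruent modulo $\fR$ to a sum of maps of positive degree. By Lemma~\ref{lem:cut}, $Ff$ is congruent to a sum of maps $Ff_l$ with $f_l\colon X\to\gamma^lY$ and $l>0$. The $f_l$ again cross $t$. As $\Hom_\D(X,\gamma^lY)=0$ for large $l$, repeating the argument proves the claim. The same holds for $t'$.

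Let $Z$ be indecomposable with $t<\phi(Z)<t'$, so that $Z=E[j]$ for a bundle $E$. There is a triangle
\[ E(-m\vec c)[j]\to Z\to N[j]\to E(-m\vec c)[j+1] \]
with $N$ of finite length. For large $m$ the first map crosses $t$, while the components of the second cross $t'$. So $F$ sends both maps into $\fI$. For $B\in\B$, the cohomological functor $\Ext^1_\Lambda(F-,B)$ therefore kills both maps, and hence vanishes on $Z$. That is, $FZ\in\A_0$. By Lemma~\ref{lem:cut}, applied to $t'$, the map $c$ factors through a direct sum of such objects $Z$. Thus $Fc\in\fJ$.
\end{proof}

\section{Telescope conjecture for stable categories}
\label{sec:triang}

For selfinjective $\Lambda$, the stable category $\stModL$ is a compactly generated triangulated category. Its compact objects are, up to isomorphism, the finitely generated modules. A localizing subcategory is \emph{smashing} if its inclusion has a coproduct preserving right adjoint.

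\begin{thm} \label{thm:triang}
Let $\Lambda$ be a selfinjective special biserial algebra over a field, or a standard selfinjective algebra of polynomial growth over an algebraically closed field. Then every smashing subcategory of $\stModL$ is generated by finitely generated modules.
\end{thm}

\begin{proof}
We argue as in \cite[Theorem 19]{St}. By \cite[Corollary 7.7]{KrS}, it suffices to know that $\A=\varinjlim\A_0$ for each hereditary cotorsion pair with both classes closed under direct limits. Such a pair is of finite type by Theorem~\ref{thm:sb} or~\ref{thm:pg}, and the equality follows from \cite[Corollary 4.6]{AST}.
\end{proof}

\section{Examples}
\label{sec:expl}

We finish with algebras to which our results apply although $\rad^*_\Lambda\ne0$, and with an example which limits possible generalizations.

\begin{expl}
Brauer graph algebras are symmetric and special biserial. So Theorems~\ref{thm:sb} and~\ref{thm:triang} hold for all Brauer graphs and all multiplicities. They also hold for the local selfinjective algebras
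\[ k\langle x,y\rangle/\big(x^2,\;y^2,\;(xy)^m-q(yx)^m\big),\qquad m\ge2,\quad 0\ne q\in k. \]
These are not domestic, since the bands $xy^{-1}$ and $xyx^{-1}y^{-1}$ can be concatenated freely. If $k$ has characteristic $2$, $q=1$ and $m$ is a power of $2$, we get the group algebra of a dihedral $2$-group, where Theorem~\ref{thm:triang} recovers a case of~\cite{BIK}. The trivial extensions of tubular algebras are basic non-domestic instances of Theorem~\ref{thm:pg}.
\end{expl}

\begin{expl} \label{expl:nonher}
We show that the word ``hereditary'' cannot be omitted from Theorem~\ref{thm:sb}. The algebra $\Lambda=k[x,y]/(xy,x^2-y^3)$ is selfinjective, special biserial and of dimension five. Let $K=k(t)$ and $\Lambda_K=\Lambda\otimes_kK$. Put $u=x-ty^2$ and $v=tx+y$. Then $uv=0$ and
\[ G=\Lambda_K/(u)\cong K[y]/(y^3),\qquad G'=\Lambda_K/(v)\cong K[x]/(x^2). \]
Counting dimensions over $K$, we see that
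\begin{equation} \label{eq:per}
\cdots\to\Lambda_K\xrightarrow{v}\Lambda_K\xrightarrow{u}\Lambda_K\xrightarrow{v}\Lambda_K\to\cdots
\end{equation}
is an exact complex of projective-injective $\Lambda$-modules.

Let $J$ be a set and $W=\Hom_k(K,K^{(J)})$. Write $t_1$ and $t_2$ for the operators on $W$ given by the action of $t$ on the target and on the source. On $\Hom_\Lambda(\Lambda_K,G^{(J)})=W[y]/(y^3)$, the element $u$ acts as $(t_1-t_2)y^2$ and $v$ acts as $y(1+t_1t_2y)$. So $\Ext^1_\Lambda(G,G^{(J)})\cong W/(t_1-t_2)W$. This is zero, because $W=\Hom_K(K\otimes_kK,K^{(J)})$ and $K\otimes_kK$ is a domain.

Thus the class $\B=\Add(G\oplus\Lambda)$ of summands of direct sums of copies of $G\oplus\Lambda$ is closed under extensions. It also contains the injectives. Since $G\oplus\Lambda$ is endofinite, $\B$ is closed under direct limits and every module has a $\B$-envelope~\cite{KSa}. By Wakamatsu's lemma \cite[Chapter 2]{GT}, the cokernel of such an envelope lies in $\A=\Ker\Ext^1_\Lambda(-,\B)$. So the envelope of a module from $\Ker\Ext^1_\Lambda(\A,-)$ splits, and $(\A,\B)$ is a cotorsion pair.

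For $X\in\modL$, the space $\Hom_\Lambda(X,\Lambda_K)$ has finite dimension over $K$. By \eqref{eq:per}, $\Ext^1_\Lambda(X,G)$ and $\Ext^1_\Lambda(X,G')$ are its subquotients $\Ker v/\Img u$ and $\Ker u/\Img v$, so they have equal dimension. If $(\A,\B)$ were of finite type, we would therefore have $G'\in\B$. But $y^2G'=0$, whereas $\soc B\subseteq y^2B$ for all $B\in\B$. Hence $(\A,\B)$ is not of finite type.
\end{expl}

\end{document}
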